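\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\St}{\mathbb S}
\newcommand{\nS}{\nabla\mathbb S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Fi}{\mathcal F}
\newcommand{\Gi}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\newcommand{\rb}{\mathbf r}
\newcommand{\qb}{\mathbf q}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varnothing}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\supp}{\operatorname{supp}}
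\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Coupled mean-field equations beyond endogeny:\\ convergence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The mean-field limit of $n$ particle systems that share a graphical representation solves the $n$-variate mean-field equation. Mach, Sturm and Swart determined its long-time behaviour when the associated recursive tree process is endogenous, and partly for one nonendogenous example. We prove that on a finite state space, for arbitrary maps and every $n$, each coupling of fixed points converges. This fails on countable state spaces. We also prove a dichotomy: either there is a continuum of limits already for $n=2$, or for all $n$ the limit is determined by the subalgebra that the initial support generates. For cooperative branching this gives all $n$-variate fixed points and their domains of attraction. Throughout, the usual first moment condition is replaced by nonexplosion, which we show to be the exact condition for the equation to be well posed for all maps.
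\end{abstract}

\noindent
{\it MSC 2020.} Primary: 82C22; Secondary: 60J80, 60K35, 08A30.\\
{\it Keywords.} Mean-field limit, recursive tree process, recursive distributional equation, endogeny, noise sensitivity, cooperative branching.

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Fix Polish spaces $S$ and $\Omega$, a finite measure $\rb$ on $\Omega$ of mass $|\rb|>0$, a measurable function $\kappa:\Omega\to\N=\{0,1,\dots\}$, and maps $\gamma[\omega]:S^{\kappa(\omega)}\to S$ that are jointly measurable in $\omega$ and their arguments. For $\mu$ in the space $\Pc(S)$ of probability measures, let $T(\mu)$ be the law of $\gamma[\omega](X_1,\dots,X_{\kappa(\omega)})$, where $\omega$ has law $\rb/|\rb|$, the $X_i$ have law $\mu$, and all are independent. The \emph{mean-field equation} is
\begin{equation}\label{mean}
\tfrac{\partial}{\partial t}\mu_t=|\rb|\{T(\mu_t)-\mu_t\}\qquad(t\ge0),
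\end{equation}
tested against bounded measurable functions. Its fixed points are the solutions of the \emph{recursive distributional equation} (RDE) $T(\nu)=\nu$.

Two further equations have the same form. If the maps act coordinatewise on $S^n$, we obtain the \emph{$n$-variate} equation and RDE. They describe $n$ particle systems driven by the same noise. If the maps act on $\Pc(S)$, sending $(\mu_1,\dots,\mu_k)$ to the image of $\mu_1\otimes\dots\otimes\mu_k$, we obtain the \emph{higher-level} equation and RDE. When $\rho_t$ solves the higher-level equation, the moment measures $\rho_t^{(n)}:=\int\xi^{\otimes n}\rho_t(\di\xi)$ solve the $n$-variate equations. We call $\rho_t^{(1)}$ the mean of $\rho_t$.

Mach, Sturm and Swart \cite{MSS20} developed this theory under the assumption
\begin{equation}\label{moment}
\int\kappa\,\di\rb<\infty .
\end{equation}
Building on \cite{AB05}, they proved that all $n$-variate solutions with marginals $\nu$ converge to the diagonal coupling exactly when the fixed point $\nu$ is \emph{endogenous} \cite[Thm~11]{MSS20}. For nonendogenous $\nu$ they analysed the system with $S=\{0,1\}$ and maps
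\begin{equation}\label{cob}
\mathtt{cob}(x_1,x_2,x_3)=x_1\vee(x_2\wedge x_3)\ \text{ at rate }\alpha,\qquad \mathtt{dth}=0\ \text{ at rate }1.
\end{equation}
For this system they determined the long-time behaviour of the higher-level equation and of symmetric bivariate solutions \cite[Thm~17, Prop.~12]{MSS20}. The general $n$-variate equation for \eqref{cob} is the subject of their Open Problems 1 and 2, and Open Problem~6 asks whether \eqref{moment} can be weakened to nonexplosion.

We extend Theorems 11 and 17 of \cite{MSS20} to all systems with finite $S$, without assuming endogeny, monotonicity or \eqref{moment}. Convergence is proved in Theorem~\ref{T:conv}, and the limits are classified in Theorems~\ref{T:dich}, \ref{T:limit} and \ref{T:two}. The three open problems are answered by Theorems~\ref{T:well} and \ref{T:mfl} and Corollary~\ref{C:cob}.

\subsection{The mean-field equation and the mean-field limit}

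We recall the tree construction of \cite{MSS20}. Start with one individual $\ro$. Each individual $v$ lives for an exponential time of rate $|\rb|$, then receives a mark $\omega_v$ with law $\rb/|\rb|$ and is replaced by children $v1,\dots,v\kappa(\omega_v)$. Let $\St$ be the family tree, $\St_t$ the set of individuals dead at time $t$, and $\nS_t$ the set of those alive. Let $\Fi_t$ be the history up to time $t$ and $\Fi_\infty:=\bigvee_t\Fi_t$. Our standing assumption is \emph{nonexplosion}:
\begin{equation}\label{NE}
\St_t\text{ is a.s.\ finite for every }t\ge0.
\end{equation}
It follows from \eqref{moment}, but allows $\kappa$ to have infinite mean. Given values on $\nS_t$, the rule
\begin{equation}\label{rec}
x_v=\gamma[\omega_v](x_{v1},\dots,x_{v\kappa(\omega_v)})
\end{equation}
determines $x_\ro$. This defines a random map $G_t:S^{\nS_t}\to S$.

\begin{theorem}[Nonexplosion is the exact condition]\label{T:well}
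Under \eqref{NE}, equation \eqref{mean} has exactly one solution for each $\mu_0$. It is
\begin{equation}\label{rep}
\mu_t=T_t(\mu_0):=\text{the law of }G_t\big((X_v)_{v\in\nS_t}\big),
\end{equation}
where given $\Fi_t$ the $X_v$ are i.i.d.\ with law $\mu_0$. If \eqref{NE} fails, then uniqueness fails for $S=\{0,1\}$ and $\gamma[\omega](x)=\max_ix_i$, where $\max\emptyset=0$.
\end{theorem}

The particle systems of \cite[Section~1.3]{MSS20} are built from a finite measure $\qb$ on a Polish space, an integer $\ell(\omega)\geq1$ with $\int\ell\,\di\qb<\infty$, and maps $\gamma_i[\omega]:S^{\ell(\omega)}\to S$ $(i\le\ell(\omega))$ that read only the coordinates in a set $K_i(\omega)$. All of these are measurable in $\omega$ and the arguments. There are $N$ sites. At rate $N\qb(\di\omega)$, an ordered tuple of $\ell(\omega)$ distinct sites is drawn uniformly, and its $i$-th member receives the value of $\gamma_i[\omega]$ on the tuple. Events with $\ell(\omega)>N$ are ignored. Write $\mu^N_t$ for the empirical measure. The associated equation \eqref{mean} has marks $(\omega,i)$, with $\rb$ equal to $\qb$ times counting measure and $\kappa(\omega,i)=|K_i(\omega)|$.

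\begin{theorem}[Mean-field limit]\label{T:mfl}
Assume \eqref{NE} and one of the following.
\begin{itemize}
\item[(i)] $\mu^N_0\to\mu_0$ weakly in probability, and for all $i\le l$ and $x\in S^l$, the set of $\omega$ with $\ell(\omega)=l$ and $\gamma_i[\omega]$ discontinuous at $x$ is $\qb$-null.
\item[(ii)] $\E[(\mu_0^N)^{\otimes n}]\to\mu_0^{\otimes n}$ in total variation for every $n$.
\end{itemize}
Then $\sup_{t\le u}d(\mu^N_t,\mu_t)\to0$ in probability, for every $u<\infty$ and every metric $d$ for weak convergence.
\end{theorem}

With \eqref{moment} in place of \eqref{NE}, this is \cite[Thm~5]{MSS20}, which we use in the proof.

\subsection{Convergence of coupled systems}

From now on $S$ is finite and \eqref{NE} holds. Our main result needs no further assumption on the maps.

\begin{theorem}[Couplings of fixed points converge]\label{T:conv}
Let $\mu_t$ solve the $n$-variate equation, and suppose that each one-dimensional marginal of $\mu_0$ solves the RDE. Then $\mu_t$ converges as $t\to\infty$. Likewise, a solution $\rho_t$ of the higher-level equation converges whenever the mean of $\rho_0$ solves the RDE.
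\end{theorem}

The marginals need not be equal. Subsection~\ref{S:ex} shows that the theorem becomes false if $S$ is countable, if the marginals merely converge, or if time is discrete.

\subsection{Classification of the limits}

Each solution $\nu$ of the RDE has a \emph{recursive tree process} (RTP) $(X_v)_{v\in\St}$; see \cite{AB05} and \cite[Section~1.5]{MSS20}. It satisfies \eqref{rec} and $X_\ro$ has law $\nu$. Given $\Fi_t$, the subtrees at the individuals in $\nS_t$, with their marks, states and remaining lifetimes, are independent copies of the whole. Put
\[
\xi^\nu:=\P[X_\ro\in\cdot\mid\Fi_\infty].
\]
The laws of $\xi^\nu$ and $\delta_{X_\ro}$ are denoted by $\un\nu$ and $\ov\nu$. Endogeny means that $\xi^\nu=\delta_{X_\ro}$ a.s.

Let $\Gi$ be the countable set of maps that have positive rate. A subset of $S^n$ is \emph{closed} (a subalgebra) if the coordinatewise action of $\Gi$ preserves it. We write $\gen{R}$ for the smallest closed set containing $R$. The support $A$ of $\nu$ is closed. A \emph{congruence} on $A$ is an equivalence relation $\theta\subset A^2$ that is closed, and $a/\theta$ denotes the class of $a$. Define
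\begin{equation}\label{eta}
\eta^\theta:=\P\big[X_\ro\in\cdot\mid\Fi_\infty,(X_v/\theta)_{v\in\St}\big],\qquad \nu^\theta:=\text{the law of }\eta^\theta .
\end{equation}
The congruence $A^2$ gives $\un\nu$, and equality gives $\ov\nu$.

We call $\nu$ \emph{rigid} if only finitely many solutions of the bivariate RDE have both marginals equal to $\nu$. Endogenous fixed points are rigid. For the voter map $g(x_1,x_2)=x_2$, only point masses are rigid.

\begin{theorem}[Dichotomy]\label{T:dich}
Let $\nu$ solve the RDE and have support $A$.
\begin{itemize}
\item[(a)] If $\nu$ is not rigid, then there is a continuum of solutions of the bivariate RDE with marginals $\nu$, and of the higher-level RDE with mean $\nu$.
\item[(b)] If $\nu$ is rigid, then the solutions of the higher-level RDE with mean $\nu$ are exactly the measures $\nu^\theta$. Every solution $\rho_t$ of the higher-level equation whose mean tends to $\nu$ converges to $\nu^\theta$, where $\theta$ is the transitive closure of $\gen{\supp\rho_0^{(2)}}\cap A^2$.
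\end{itemize}
\end{theorem}

Different congruences may give the same $\nu^\theta$. In the rigid case we can also identify the limit of every coupling, and the marginals need not be stationary.

\begin{theorem}[The limiting coupling]\label{T:limit}
Let $\mu_t$ solve the $n$-variate equation, and suppose that its marginals converge to rigid fixed points $\nu_1,\dots,\nu_n$. Then $\mu_t$ converges to a limit that depends only on $\nu_1,\dots,\nu_n$ and $R:=\gen{\supp\mu_0}$. In particular, a solution of the $n$-variate RDE with rigid marginals is determined by its marginals and its support.

The RTP $(X^1,\dots,X^n)$ of the limit is built one coordinate at a time. Let $R_j$ be the projection of $R$ on the first $j$ coordinates. Let $\theta_j$ be the equivalence relation on $\supp\nu_j$ generated by the pairs $a,a'\in\supp\nu_j$ for which some $y$ has $(y,a),(y,a')\in R_j$. Then $\theta_j$ is a congruence, $R_j$ determines $X^j_v/\theta_j$ from $X^1_v,\dots,X^{j-1}_v$, and
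\[
\P\big[X^j_\ro\in\cdot\mid\Fi_\infty,(X^k_v)_{k<j,\,v\in\St}\big]=\P\big[X^j_\ro\in\cdot\mid\Fi_\infty,(X^j_v/\theta_j)_{v\in\St}\big].
\]
\end{theorem}

Rigidity can often be checked without finding any fixed point. A map $w:S^k\to S$ with $k\ge2$ is a \emph{weak near-unanimity operation} if $w(x,\dots,x)=x$ and
\[
w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y)\qquad(x,y\in S).
\]
Examples are the join $x\vee y$ of a semilattice, medians and majority rules.

\begin{proposition}[Criteria for rigidity]\label{P:crit}
Every solution of the RDE is rigid in each of the following cases, whatever the rates.
\begin{itemize}
\item[(a)] Some weak near-unanimity operation can be obtained from $\Gi$ by composing maps and identifying variables.
\item[(b)] $S=\{0,1\}$ and some $g\in\Gi$ depends on at least two variables.
\end{itemize}
\end{proposition}

\subsection{Systems with two states}

For $S=\{0,1\}$ the answer is explicit for all initial states. Given $\mu_0\in\Pc(S^n)$, call coordinates $j$ and $k$ \emph{tied} if $\gen{\supp\mu_0}$ is contained in $\{x_j=x_k\}$ or in $\{x_j\ne x_k\}$.

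\begin{theorem}[Two states]\label{T:two}
Let $S=\{0,1\}$, and suppose that some $g\in\Gi$ depends on at least two variables. Then every solution of the higher-level equation and of each $n$-variate equation converges.
\begin{itemize}
\item[(a)] Let $\nu$ be the limit of the mean of $\rho_t$. Then $\rho_t\to\ov\nu$ if $\rho_0$ is concentrated on $\{\delta_0,\delta_1\}$, and $\rho_t\to\un\nu$ otherwise.
\item[(b)] Suppose also that some $g\in\Gi$ is not affine modulo $2$. Let $\nu_j$ be the limit of the $j$-th marginal of $\mu_t$. Under $\lim\mu_t$ all ties are preserved, and each family $J$ of pairwise untied coordinates has law $\E\big[\bigotimes_{j\in J}\xi^{\nu_j}\big]$.
\end{itemize}
\end{theorem}

The excluded cases are elementary. If each map depends on at most one variable, the $n$-variate equation is the forward equation of a finite Markov chain. If each $g$ equals $b_g$ plus the sum of $l_g$ of its variables modulo $2$, then each Fourier coefficient $m_J=\int(-1)^{\sum_{j\in J}x_j}\mu_t(\di x)$ solves its own scalar equation
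\[
\tfrac{\partial}{\partial t}m_J=\sum_{g\in\Gi}\rb(\{\gamma=g\})\big\{(-1)^{|J|b_g}m_J^{l_g}-m_J\big\}.
\]
Part (b) can fail in that case. For $g=x_1+x_2$, the uniform law on any linear subspace is a fixed point.

We return to \eqref{cob}. For $\alpha>4$ the RDE has three solutions $\nu_{\rm low},\nu_{\rm mid},\nu_{\rm upp}$, with means $0$, $z_{\rm mid}=\frac12-(\frac14-\frac1\alpha)^{1/2}$ and $1-z_{\rm mid}$. Put $\eta:=\xi^{\nu_{\rm mid}}(\{1\})$. For disjoint sets $U,M\subset\{1,\dots,n\}$ and a partition $\Pi$ of $M$, let $\mu_{U,\Pi}$ be the law of the following vector. Its coordinates outside $U\cup M$ are $0$, and those in $U$ equal $1_{\{\eta>0\}}$. Given $\eta$, each block of $\Pi$ receives an independent Bernoulli($\eta$) value, shared by its members.

\begin{corollary}[Cooperative branching]\label{C:cob}
For $\alpha>4$, the solutions of the $n$-variate RDE of \eqref{cob} are the measures $\mu_{U,\Pi}$. There are exactly
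\[
\sum_{k=0}^n\binom nk2^{n-k}B_k=3,\ 10,\ 37,\ 151,\dots\qquad(n=1,2,3,4,\dots)
\]
of them, where $B_k$ is the $k$-th Bell number. For $n\ge2$, exactly four are symmetric. The solution started in $\mu_0$ converges to $\mu_{U,\Pi}$, where
\[
U=\{j:\mu_0(x_j=1)>z_{\rm mid}\},\qquad M=\{j:\mu_0(x_j=1)=z_{\rm mid}\},
\]
and $j,k\in M$ share a block if and only if $\mu_0(x_j=x_k)=1$.

For $\alpha=4$ there are $2^n$ solutions. The coordinates with $\mu_0(x_j=1)\ge\frac12$ share one Bernoulli($\frac12$) value in the limit, and the others are $0$. For $\alpha<4$ every solution converges to $\delta_{(0,\dots,0)}$.
\end{corollary}

\section{Discussion}

\subsection{Related work}

Earlier general results mainly decide whether a fixed point is endogenous. Aldous and Bandyopadhyay \cite{AB05} reduced this to bivariate uniqueness, and \cite{MSS18} showed that $\un\nu$ and $\ov\nu$ are the smallest and largest higher-level solutions in the convex order. Warren \cite{War06} gave a spectral criterion for finite $S$ on the binary tree. Johnson, Podder and Skerman \cite{JPS20} gave a criterion for two-state automata on Galton--Watson trees.

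Finer information has been obtained for particular models. Besides \cite{MSS20}, Jacka and Sheehan \cite{JS08} found all solutions and their basins of attraction for the veto-voter RDE on $[0,1]$, in discrete time. Baake, Cordero and Hummel \cite{BCH22} studied a Moran model that extends \eqref{cob}. Theorem~\ref{T:two}(a) applies to it and answers the question on the higher-level RDE in Open Problem~5 of \cite{MSS20}. Bivariate solutions for frozen percolation are studied in \cite{RST21,RSS22}. We know of no earlier general convergence theorem for the $n$-variate equation in the nonendogenous case.

Several ideas below are borrowed. The expansion into levels in Section~\ref{S:second} is a conditional version of the spectral decomposition used by Warren \cite{War06}, which goes back to the work of Tsirelson and Vershik on noises \cite{TV98}. The limit in Theorem~\ref{T:limit} is an iterated relatively independent joining, and Theorem~\ref{T:two}(b) resembles the description of self-joinings of simple systems in ergodic theory \cite{JR87}. Additive pairs are close to the strongly abelian congruences of Hobby and McKenzie \cite{HM88}; for weak near-unanimity operations see \cite{MM08}. Step~3 in the proof of Proposition~\ref{P:add} uses martingale-like quantities that take boundedly many values, as in the theory of inhomogeneous finite Markov chains of Kolmogorov, Blackwell and Sonin \cite{Son08}.

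\subsection{Sharpness of the assumptions}\label{S:ex}

In discrete time, Theorem~\ref{T:conv} fails for a simple reason. For the map $x\mapsto-x$ on $\mathbb Z/3$ and uniform $X$, the law of $(X,X+1)$ has period two. The other two restrictions are also needed.

\begin{example}[Countably many states]
Let $S=\{0\}\cup(\{1,2,\dots\}\times\{0,1\})$. Put $s(k,b)=(k-1,b)$ for $k\geq2$ and $s(1,b)=s(0)=0$. At rate $1$, apply the map $g(x,x')$ that equals $s(x)$ if $x\ne0$ and $s(x')$ otherwise. The law given by $\nu(0)=\frac12$ and $\nu(k,b)=\frac18(\frac23)^k$ is a fixed point, since $T(\nu)(k,b)=\frac32\nu(k+1,b)$.

Couple two copies of $\nu$ so that they vanish together, otherwise have the same level $k$, and have bits that differ by $a_k:=\lfloor\log_2k\rfloor\bmod2$. Let $e_t(k)$ be the conditional probability that the bits differ, given level $k$. Then $\frac\partial{\partial t}e_t(k)=e_t(k+1)-e_t(k)$. Hence $e_t(1)=\E[a_{1+N_t}]$ with $N_t$ Poisson of mean $t$, and this does not converge.
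\end{example}

\begin{example}[Converging marginals]
Let $S=\{0,1,2,3\}\times\{0,1\}^2$. We use six maps, each of rate $1$. Each has arguments $(y,w,z)$ and $(y',w',z')$, and returns the first argument with one of these changes:
\[
\begin{array}{ll}
y\mapsto0\text{ if }y'\ne0;\qquad& y\mapsto y'\text{ if }y,y'\neq0\text{ and }y'\equiv y+1\bmod 3;\\
w\mapsto0\text{ if }w'=1;& z\mapsto1-z\text{ if }w'=1;\\
z\mapsto0\text{ if }y'=1;& z\mapsto1\text{ if }y'=1.
\end{array}
\]
Start two copies with the same uniform $z$ and the same $y$, which has law $(0,\frac12,\frac14,\frac14)$. Take $w=1$ in the first copy and $w=0$ in the second. Then $z$ stays uniform, while $\P[y\ne0]$ and, in the first copy, $\P[w=1]$ equal $1/(1+t)$. So both marginals converge to the same fixed point.

In the time $u=\log(1+t)$, the numbers $p_i=\P[y=i\mid y\ne0]$ solve $\dot p_i=p_i(p_{i-1}-p_{i+1})$, with indices modulo $3$. This flow conserves $p_1p_2p_3$, and $p_1$ is periodic and not constant. The probability $d$ that the two values of $z$ differ solves $\dot d=1-2d-2p_1d$. A limit $d_*$ would force $1-2d_*-2p_1d_*\equiv0$, which is impossible.
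\end{example}

\subsection{Open problems}

Two questions remain. For fixed points that are not rigid, we prove convergence but do not give a formula for the limit. For rigid fixed points and $|S|>2$, Theorem~\ref{T:limit} constructs all $n$-variate solutions, but does not say directly which closed sets are their supports. In particular, is the limit always a solution of largest support among those that have the given marginals and are concentrated on $R$?

\subsection{Outline of the proofs}

Section~\ref{S:mf} proves Theorems~\ref{T:well} and \ref{T:mfl}. Section~\ref{S:second} shows that each congruence is either sensitive to noise or forces the maps to be additive in a suitable sense. In Section~\ref{S:add} we add one coordinate to a convergent system, treating these two cases separately, and deduce Theorems~\ref{T:conv}--\ref{T:limit} and Proposition~\ref{P:crit}. Section~\ref{S:two} deals with two states.

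\section{The mean-field equation}\label{S:mf}

In this section $S$ is Polish, and $\|\mu-\mu'\|:=\sup_B|\mu(B)-\mu'(B)|$.

\begin{proof}[Proof of Theorem~\ref{T:well}]
Put $\psi(u):=1-|\rb|^{-1}\int(1-u)^\kappa\,\di\rb$. This function is continuous and nondecreasing on $[0,1]$, with $\psi(0)=0$. Coupling the arguments optimally gives $\|T(\mu)-T(\mu')\|\le\psi(\|\mu-\mu'\|)$. Every solution of \eqref{mean} is Lipschitz in norm and satisfies
\begin{equation}\label{int}
\mu_t=e^{-|\rb|t}\mu_0+\int_0^t|\rb|e^{-|\rb|s}\,T(\mu_{t-s})\,\di s.
\end{equation}
Conversely, a norm-continuous solution of \eqref{int} solves \eqref{mean}.

Assume \eqref{NE}. Conditioning on the lifetime of the root shows that \eqref{rep} satisfies \eqref{int}. It is norm-continuous because $\|\mu_t-\mu_s\|\le\P[\St_t\ne\St_s]$. This proves existence.

Let $u_n(t)$ be the probability that some member of generation $n$ is born by time $t$. Then $u_0=1$ and
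\begin{equation}\label{un}
u_{n+1}(t)=\int_0^t|\rb|e^{-|\rb|s}\,\psi(u_n(t-s))\,\di s .
\end{equation}
As generations are finite, $u_n(t)$ decreases to $u(t):=\P[|\St_t|=\infty]$. By \eqref{int} and induction, two solutions with the same initial state satisfy $\|\mu_t-\mu_t'\|\le u_n(t)$ for all $n$. This proves uniqueness under \eqref{NE}.

For the maximum maps, $p_t=\mu_t(\{1\})$ solves $\dot p=|\rb|(\psi(p)-p)$. One solution with $p_0=0$ is $p\equiv0$. Letting $n\to\infty$ in \eqref{un} shows that $u$ is also a solution, and $u\not\equiv0$ if \eqref{NE} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mfl}]
Call $\omega$ large if $\ell(\omega)>M$. We drive two auxiliary systems by the same events. The \emph{truncated} system has the same initial state as the original, but at a large event it sets all sites involved to a fixed element of $S$. The \emph{marker} system has states $\{0,1\}$ and starts with all sites in state $0$. At a large event it sets all sites involved to $1$. At any other event, the $i$-th site receives the maximum of the markers indexed by $K_i(\omega)$. By induction over the events, the original and truncated systems agree at all sites with marker $0$.

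Both auxiliary systems satisfy \eqref{moment}, because $\int\kappa\,\di\rb\le M\int\ell\,\di\qb$ for them. So \cite[Thm~5]{MSS20} applies to both. By \eqref{rep}, the limiting fraction of marked sites at time $t$ is
\[
p^M_t:=\P[\text{some individual in $\St_t$ has a large mark}].
\]
Also by \eqref{rep}, the mean-field limit of the truncated system is within $p^M_t$ of $\mu_t$ in norm. For the Prohorov metric $d\le\|\cdot\|$ we obtain
\[
\P\Big[\sup_{t\le u}d(\mu^N_t,\mu_t)>2p^M_u+\eps\Big]\underset{N\to\infty}{\longrightarrow}0\qquad(\eps>0).
\]
By \eqref{NE}, $p^M_u\to0$ as $M\to\infty$. The choice of metric is immaterial, since $\{\mu_t:t\le u\}$ is compact.
\end{proof}

\section{Second moments}\label{S:second}

This section studies the bivariate equation as an equation for quadratic forms. Lemma~\ref{L:alt} gives the basic alternative, and Lemma~\ref{L:biv} gives convergence in the first of its two cases.

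\subsection{Preliminaries}

A \emph{system} is a finite set on which the elements of $\Gi$ act as operations with their given numbers of arguments. Products, closed subsets and quotients by congruences of systems are again systems. We drive all of them by the same tree, and write $G_t$ and $T_t$ for each. A \emph{composition} is a map obtained by attaching elements of $\Gi$ to the vertices of a finite tree, with each variable used once. The identity counts as a composition. For $t>0$, every composition occurs as $G_t$ with positive probability.

The following facts are consequences of \eqref{rep}.
\begin{itemize}
\item[(F1)] Homomorphisms, such as projections and quotient maps, send solutions to solutions.
\item[(F2)] $\supp T_t(\mu)=\gen{\supp\mu}$ for all $t>0$.
\item[(F3)] $T_t$ is continuous. Hence the limit of a convergent solution is a fixed point. By compactness, for every $s$, each limit point of a solution is the image under $T_s$ of some limit point.
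\end{itemize}
Fact (F3) also holds for the higher-level semigroup $\check T_t$, with the weak topology. We will also use that the transitive closure of a closed, reflexive and symmetric relation is a congruence. This is seen by changing one argument at a time.

We identify a symmetric signed measure $M$ on the square of a system with the quadratic form $M[f]:=\sum_{a,a'}M(a,a')f(a)f(a')$. We write $M\preceq M'$ if $M'-M$ is positive semidefinite. Tensor products are monotone in each factor on positive semidefinite forms. Let $I_\mu[f]:=\int f^2\,\di\mu$. If $K$ is a symmetric probability measure with marginals $\mu$, then
\begin{equation}\label{dir}
(I_\mu-K)[f]=\tfrac12\sum_{a,a'}K(a,a')\big(f(a)-f(a')\big)^2 .
\end{equation}
On symmetric probability measures, the bivariate semigroup takes the form
\[
\Phi_t(K)[f]=\E\big[K^{\otimes\nS_t}[f\circ G_t]\big].
\]
It is monotone on positive semidefinite $K$, and $\Phi_t(I_\mu)=I_{T_t(\mu)}$.

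Suppose that $K[f]=\E\big[\E[f(X)|Y]^2\big]$ for a pair of random variables $(X,Y)$. Place independent copies $(X_v,Y_v)$ on $\nS_t$ and compute $X_\ro$ by \eqref{rec}. Then
\begin{equation}\label{cond}
\Phi_t(K)[f]=\E\Big[\E\big[f(X_\ro)\mid\Fi_t,(Y_v)_{v\in\nS_t}\big]^2\Big].
\end{equation}

Now fix a solution $\nu$ of the RDE with support $A$, and a congruence $\theta$ on $A$. In the RTP, the $\sigma$-fields
\[
\Hi^\theta_t:=\Fi_t\vee\sigma(X_v/\theta:v\in\nS_t)
\]
increase to the one in \eqref{eta}. The law of $\P[X_\ro\in\cdot\mid\Hi_t^\theta]$ solves the higher-level equation. By martingale convergence and (F3), its limit $\nu^\theta$ solves the higher-level RDE. Let $K_\theta$ be the second moment measure of $\nu^\theta$, and put $K^0_\theta[f]:=\E\big[\E[f(X_\ro)\mid X_\ro/\theta]^2\big]$. Then $K_\theta$ is concentrated on $\theta$, and
\begin{equation}\label{Kth}
\E\big[\E[f(X_\ro)\mid\Hi_t^\theta]^2\big]=\Phi_t(K^0_\theta)[f]\ \uparrow\ K_\theta[f],\qquad \Phi_t(K_\theta)=K_\theta.
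\end{equation}

\subsection{Sensitivity and additivity}

Put $D:=I_\nu-K_\theta\succeq0$. For integers $m,k\ge1$ define the positive semidefinite forms
\begin{equation}\label{W}
W_{m,k}[f]:=\E\Big[\sum_{U\subset\nS_m,\ |U|=k}\big(D^{\otimes U}\otimes K_\theta^{\otimes(\nS_m\setminus U)}\big)[f\circ G_m]\Big].
\end{equation}
Expanding the tensor power gives
\begin{equation}\label{exp}
\Phi_m(K_\theta+sD)=K_\theta+\sum_{k\ge1}s^kW_{m,k}\quad(0\le s\le1),\qquad\text{so that}\qquad\sum_{k\ge1}W_{m,k}=D.
\end{equation}
We call $\theta$ \emph{sensitive} for $\nu$ if $W_{m,1}\preceq\frac12D$ for some $m$. Equality is always sensitive, since then $D=0$.

A function on a product set is \emph{additive} if it is a sum of functions of one variable each. An \emph{additive pair} $(\theta',f)$ consists of a congruence $\theta'$ on $A$ and a function $f:A\to\R$ with two properties. First, $f$ is not constant on some $\theta'$-class. Second, for every composition $G$, the function $f\circ G$ is additive on every product of $\theta'$-classes.

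\begin{lemma}[Sensitive or additive]\label{L:alt}
If $\theta$ is not sensitive, then there is a function $f$ with $W_{m,1}[f]=D[f]>0$ for all $m$. Moreover, $(\theta',f)$ is an additive pair for some congruence $\theta'\subset\theta$.
\end{lemma}

\begin{proof}
Let $V$ be the space of quadratic forms on $\R^A/\ker D$. Each element of $V$ lies between two multiples of $D$. For $M\in V$, let $L_mM$ be the right side of \eqref{W} for $k=1$, with the single factor $D$ replaced by $M$. If $0\preceq M\preceq D$, then $0\preceq L_mM\preceq W_{m,1}\preceq D$. So the $L_m$ are uniformly bounded linear maps on $V$ that preserve positivity. The branching property and $\Phi_1(K_\theta)=K_\theta$ give $L_m=L_1^m$. Hence $W_{m,1}=L_1^mD$ decreases to a limit $D_\infty$. As $\theta$ is not sensitive, $D_\infty\ne0$.

Let $\Lambda$ be a limit point of the Ces\`aro averages of the functionals $M\mapsto\operatorname{tr}(L_1^mM)$, with the trace taken in any fixed basis. Then $\Lambda\circ L_1=\Lambda$ and $\Lambda(D)=\operatorname{tr}D_\infty>0$. Since $\Lambda$ is nonnegative on positive semidefinite forms, $\Lambda(M)=\sum_jM[f_j]$ for finitely many functions $f_j$. Now $\Lambda(D-W_{m,1})=0$ gives $W_{m,1}[f_j]=D[f_j]$ for all $j$ and $m$. Take for $f$ an $f_j$ with $D[f_j]>0$.

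Let $\theta'\subset\theta$ be the transitive closure of $\supp K_\theta$. This support is closed, reflexive and symmetric, so $\theta'$ is a congruence. By \eqref{dir}, $f$ is not constant on some $\theta'$-class.

Let $G$ be a composition, put $F=f\circ G$, and single out two of its variables. By \eqref{exp}, $W_{1,k}[f]=0$ for $k\ge2$. Since $G_1=G$ with positive probability and $I_\nu=K_\theta+D$, we get $(D\otimes D\otimes I_\nu\otimes\dots\otimes I_\nu)[F]=0$. By \eqref{dir}, this says that
\[
F(a,b,c)-F(a',b,c)-F(a,b',c)+F(a',b',c)=0
\]
for all $(a,a'),(b,b')\in\supp K_\theta$ and all values $c$ in $A$ of the other variables. By telescoping, the same holds for $(a,a'),(b,b')\in\theta'$. A function on a product set whose mixed second differences all vanish is additive.
\end{proof}

\subsection{Convergence in the sensitive case}

\begin{lemma}[Bivariate convergence]\label{L:biv}
Let $K_0$ be a symmetric, positive semidefinite probability measure on the square of a system. Suppose that the marginals $\mu_t$ of $K_t:=\Phi_t(K_0)$ converge to $\nu$, and let $A=\supp\nu$. Then the transitive closure $\theta$ of $\gen{\supp K_0}\cap A^2$ is a congruence on $A$. If $\theta$ is sensitive for $\nu$, then $K_t\to K_\theta$.
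\end{lemma}

\begin{proof}
By (F2), for $t>0$ the measure $K_t$ has support $Q:=\gen{\supp K_0}$, and $\mu_t$ charges all of $A$. Since $K_t\succeq0$, Cauchy--Schwarz gives $K_t(a,a)\ge\mu_t(a)^2$. So $Q\cap A^2$ is closed, reflexive and symmetric, and $\theta$ is a congruence.

\emph{Lower bound.} Let $K$ be a limit point of $K_t$. It is positive semidefinite, has marginals $\nu$, and is concentrated on $\theta$. Let $\bar f$ be the $\nu$-average of $f$ over $\theta$-classes. Then $\bar f$ and $f-\bar f$ are orthogonal for $K$, so $K[f]\ge K[\bar f]=K^0_\theta[f]$. This holds for every limit point. By (F3) and monotonicity, $K\succeq\Phi_s(K_\theta^0)$ for all $s$. Hence $K\succeq K_\theta$.

\emph{Upper bound.} Put $D_t:=I_{\mu_t}-K_t$, and let $\eps_t$ be the largest $\eps\in[0,1]$ with $D_t\succeq\eps D$. It suffices to prove that $\eps_t\to1$, because then every limit point satisfies $I_\nu-K\succeq D$, that is, $K\preceq K_\theta$.

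By \eqref{dir}, if $t>0$ and $D_t[f]=0$, then $f$ is constant on $\theta$-classes, so $D[f]=0$. The entries of $K_t$ on $Q$ are positive and continuous. Therefore $\eps_t$ is bounded away from zero on compact subsets of $(0,\infty)$.

Choose $m$ with $W_{m,1}\preceq\frac12D$, and fix $0<\delta<\frac14$. For $0<c<1$, define $W^c_{m,k}$ by inserting the factor $c^{|\nS_m|}$ into the expectation in \eqref{W}. The forms $\sum_{k\geq1}W^c_{m,k}$ lie in $V$ and increase to $D$ as $c\uparrow1$. So we can fix $c$ with $\sum_{k\ge1}W^c_{m,k}\succeq(1-\delta)D$.

Let $t$ be so large that $\mu_t\ge c\nu$, and write $\eps=\eps_t$. With $B:=I_{\mu_t}-cI_\nu\succeq0$ we have
\[
I_{\mu_t}=cI_\nu+B,\qquad 0\preceq K_t\preceq c(I_\nu-\eps D)+B.
\]
Expand the tensor powers of the two right sides in $B$. Each term of the difference is positive semidefinite, so keeping only the terms without $B$ gives
\[
I_{\mu_t}^{\otimes N}-K_t^{\otimes N}\succeq c^N\big(I_\nu^{\otimes N}-(I_\nu-\eps D)^{\otimes N}\big)\qquad(N\ge0).
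\]
We apply this to $f\circ G_m$ and use $I_\nu-\eps D=K_\theta+(1-\eps)D$. This yields
\begin{align*}
D_{t+m}&\succeq\sum_{k\ge1}\big(1-(1-\eps)^k\big)W^c_{m,k}
\succeq\eps(2-\eps)\sum_{k\ge1}W^c_{m,k}-\eps(1-\eps)W^c_{m,1}\\
&\succeq\eps\Big(\frac{3-\eps}2-2\delta\Big)D=:H(\eps)D.
\end{align*}
Thus $\eps_{t+m}\ge H(\eps_t)$ for all large $t$. The map $H$ is increasing on $[0,1]$, and its iterates converge to $1-4\delta$ from every point of $(0,1]$. It follows that $\liminf\eps_t\ge1-4\delta$, and $\delta$ was arbitrary.
\end{proof}

\section{Adding one coordinate}\label{S:add}

We now consider a pair $(X,Y)$ in which the law of $Y$ is already known to converge. Proposition~\ref{P:sens} treats the sensitive case and Proposition~\ref{P:add} the additive case. The main theorems then follow by induction.

\subsection{The sensitive case}

\begin{proposition}[Sensitive extensions]\label{P:sens}
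Let $\pi_t$ be a solution on a product $S'\times B$ of two systems, with marginals converging to $\nu$ and $\lambda$. Put $A=\supp\nu$ and $R=\gen{\supp\pi_0}$. Let $\theta$ be the transitive closure of $Q\cap A^2$, where
\[
Q:=\{(a,a'):(a,y),(a',y)\in R\text{ for some }y\}.
\]
Then $\theta$ is a congruence on $A$. If it is sensitive for $\nu$, then $\pi_t$ converges to a limit that depends only on $\nu$, $\lambda$ and $R$. The RTP $(X,Y)$ of this limit satisfies
\begin{equation}\label{relind}
\P\big[X_\ro\in\cdot\mid\Fi_\infty,(Y_v)_{v\in\St}\big]=\eta^\theta.
\end{equation}
\end{proposition}

\begin{proof}
After a time shift we may assume that $\supp\pi_0=R$. For $(X,Y)$ with law $\pi$, put $J(\pi)[f]:=\E\big[\E[f(X)|Y]^2\big]$. This depends continuously on $\pi$. The measure $J(\pi_0)$ has support $Q$, which is closed. By Lemma~\ref{L:biv}, $\theta$ is a congruence and, in the sensitive case, $\Phi_t(J(\pi_0))\to K_\theta$.

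In \eqref{cond}, the value $Y_\ro$ is a function of the conditioning variables. So Jensen's inequality gives $J(\pi_t)\preceq\Phi_t(J(\pi_0))$. Hence every limit point $\pi'$ of $\pi_t$ satisfies $J(\pi')\preceq K_\theta$. It also has marginals $\nu$ and $\lambda$, and is concentrated on $R\cap(A\times B)$. On that set $a/\theta=\phi(y)$ for a function $\phi$ determined by $R$ and $A$.

Let $\pi$ be a limit point and $s>0$. Write $\pi=T_s(\pi')$ with $\pi'$ a limit point. Place i.i.d.\ pairs $(X_v,Y_v)$ with law $\pi'$ on $\nS_s$, and put
\[
M_s:=\E\big[f(X_\ro)\mid\Fi_s,(Y_v)_{v\in\nS_s}\big],\qquad M_s^0:=\E\big[f(X_\ro)\mid\Fi_s,(\phi(Y_v))_{v\in\nS_s}\big].
\]
By \eqref{cond} and \eqref{Kth},
\begin{equation}\label{close}
\E\big[(M_s-M_s^0)^2\big]=\Phi_s(J(\pi'))[f]-\Phi_s(K_\theta^0)[f]\le K_\theta[f]-\Phi_s(K^0_\theta)[f]\underset{s\to\infty}{\longrightarrow}0.
\end{equation}
Therefore, for all functions $f$ and $h$,
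\[
\int f(a)h(y)\,\pi(\di a,\di y)=\E[M_sh(Y_\ro)]=\E[M^0_sh(Y_\ro)]+o(1).
\]
Now $M^0_s$ is a function of $\Fi_s$ and the $\phi(Y_v)$ that depends only on $f$, $\nu$ and $\theta$, and the $Y_v$ are i.i.d.\ with law $\lambda$. So the last expectation does not depend on which limit point we chose. Thus there is only one limit point, and it is determined by $\nu,\lambda,R$. Finally, \eqref{close} with $\pi'=\pi$ and martingale convergence give \eqref{relind}.
\end{proof}

\subsection{The additive case}

A congruence is \emph{minimal} if it is minimal among the congruences other than equality.

\begin{proposition}[Additive extensions]\label{P:add}
Let $\nu$ be a fixed point with full support on a system $A$, and let $(\theta,f)$ be an additive pair with $\theta$ minimal. Let $\phi:B\to A/\theta$ be a homomorphism of systems. Let $\pi_t$ be a solution on $A\times B$ that is concentrated on $\{a/\theta=\phi(y)\}$, with first marginal $\nu$ and second marginals $\lambda_t\to\lambda$. Then $\pi_t$ converges.
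\end{proposition}

\begin{proof}
The idea is that once the $\theta$-classes are known, the state of the root depends on boundedly many lines of descent, and these eventually stop branching. Throughout, ``class'' means $\theta$-class.

\emph{Step 1: types.} A \emph{translation} is a map $p:A\to A$ obtained from a composition by fixing all variables but one in $A$. Declare $a\approx a'$ if $(a,a')\in\theta$ and $f(p(a))=f(p(a'))$ for all translations $p$. This equivalence relation is preserved by translations, so it is a congruence. It is strictly contained in $\theta$, so by minimality it is equality. Hence a generic linear combination $h$ of the finitely many functions $f\circ p$ is injective on each class. Fixing variables preserves additivity. So $h\circ p\circ G$ is additive on products of classes, for every translation $p$ and composition $G$.

A \emph{type} is a pair $\tau=(C,P)$, where $C$ is a class and $P$ is the partition of $C$ into the level sets of $h\circ p$ for some translation $p$. We require the number $|\tau|$ of blocks to be at least two.

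Let $\tau=(C,P)$ be a type, $G$ a composition, and $C_v$ classes with $G(\prod_vC_v)\subset C$. On this product, write $h\circ p\circ G(x)=\sum_vh_v(x_v)$. Let $P_v$ be the partition of $C_v$ into the level sets of $h_v$. Two points of $C_v$ share a block of $P_v$ if and only if substituting one for the other leaves the $P$-block of $G(x)$ unchanged. This holds for any one choice of the other variables in their classes. Hence $P_v$ does not depend on the choice of $p$, and the construction can be carried out in stages when compositions are composed.

Call $v$ \emph{active} if $P_v$ has at least two blocks. In that case $\tau_v:=(C_v,P_v)$ is a type. The $P$-block of $G(x)$ is a function of the $P_v$-blocks of the active variables. Finite nonempty sets of reals satisfy $|E+E'|\ge|E|+|E'|-1$, so
\begin{equation}\label{weight}
\sum_{v\text{ active}}(|\tau_v|-1)\le|\tau|-1 .
\end{equation}
If there is just one active $v$ and $|\tau_v|=|\tau|$, then the function from $P_v$ to $P$ is a bijection.

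\emph{Step 2: the active individuals.} Condition the RTP of $\nu$ on $X_\ro\in C$, give the root a type $(C,P)$, and apply Step~1 with $G=G_s$ and $C_v=X_v/\theta$. Given $\Hi^\theta_s$, the subtrees at $v\in\nS_s$ are independent copies of the RTP, conditioned on the classes $C_v$. So the active individuals form a multitype Markov branching process in the time $s$. By \eqref{weight}, its \emph{weight} $\sum_v(|\tau_v|-1)$ never increases. The numbers of individuals of each type therefore form a finite Markov chain.

Call $\tau$ \emph{terminal} if two conditions hold. Started from $\tau$, there is a.s.\ at all times exactly one active individual, whose type has $|\tau|$ blocks. Moreover, $\tau$ is recurrent for the Markov chain formed by the type of that individual.

Almost surely, all active individuals are terminal from some time on. Indeed, the finite chain enters a closed communicating set, on which the weight is constant. From then on each active individual has active offspring of the same total weight. So the number of active individuals cannot decrease, and by recurrence it is constant. Each of the remaining lines then satisfies the first condition, and eventually reaches a recurrent type.

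\emph{Step 3: convergence for terminal types.} We claim that $\pi_t(b\times\{y\})$ converges for every $y\in B$ and every block $b$ of a terminal type. If there are terminal types, the chain on them has an invariant law $m$ that charges each one. Put $q_t(b|y):=\pi_t(b\times\{y\})/\lambda_t(y)$, and define finite measures on $[0,1]$ by
\[
\Gamma_t:=\sum_{\tau=(C,P)}m(\tau)\sum_{y:\,\phi(y)=C}\frac{\lambda_t(y)}{\nu(C)}\sum_{b\in P}\delta_{q_t(b|y)},
\]
omitting terms with $\lambda_t(y)=0$. We show that $\int\chi\,\di\Gamma_t$ is nonincreasing in $t$ for every continuous convex $\chi$.

Place i.i.d.\ pairs $(X_u,Y_u)$ with law $\pi_t$ on $\nS_s$, so that the root has law $\pi_{t+s}$. The $X$-coordinates have the same law as in the RTP of $\nu$. Fix a terminal type $\tau=(C,P)$ and condition on $\phi(Y_\ro)=C$. The unique active individual $v$, its type $\tau_v$, and the bijection $P_v\to P$ are determined by $\Fi_s$ and the classes $\phi(Y_u)$. So given $\Fi_s$ and all $Y_u$, the probabilities that $X_\ro$ lies in the blocks of $P$ are a permutation of $(q_t(b|Y_v))_{b\in P_v}$. Since $Y_\ro$ is a function of the same data, Jensen's inequality gives
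\[
\E\Big[\sum_{b\in P}\chi\big(q_{t+s}(b|Y_\ro)\big)\Big]\le\E\Big[\sum_{b\in P_v}\chi\big(q_t(b|Y_v)\big)\Big].
\]
Given $\Fi_s$ and the classes, $Y_v$ has law $\lambda_t(\,\cdot\mid\phi=C_v)$. If $\tau$ is drawn from $m$, then $\tau_v$ also has law $m$. Averaging over $\tau$ therefore gives $\int\chi\,\di\Gamma_{t+s}\le\int\chi\,\di\Gamma_t$.

In particular all moments of $\Gamma_t$ converge, so $\Gamma_t$ has a weak limit $\Gamma$. The number of atoms of $\Gamma_t$ is bounded, so $\Gamma$ has finite support. Let $b$ be a block of a terminal type $(C,P)$, and suppose that $\phi(y)=C$ and $\lambda(y)>0$. Then the mass of $\Gamma_t$ at $q_t(b|y)$ stays bounded away from zero for large $t$. All limit points of $q_t(b|y)$ thus lie in the finite set $\supp\Gamma$. As $t\mapsto q_t(b|y)$ is continuous, it converges. For all other $y$ we have $\pi_t(b\times\{y\})\to0$. This proves the claim.

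\emph{Step 4: conclusion.} Again place i.i.d.\ pairs with law $\pi_t$ on $\nS_s$. Give the root its class together with the partition into singletons. This is a type because $h$ is injective on classes, unless the class is a single point, in which case nobody is active. Let $E_s$ be the event that all active individuals in $\nS_s$ are terminal. It depends only on $\Fi_s$ and the classes. So $\P[E_s]$ does not depend on $t$, and by Step~2 it tends to one as $s\to\infty$.

The pair $(X_\ro,Y_\ro)$ is determined by $\Fi_s$, the $Y_u$, and the blocks that contain the $X_v$ for active $v$. Hence $\P[E_s,\ X_\ro=a,\ Y_\ro=y\mid\Fi_s]$ is a polynomial, with coefficients not depending on $t$, in the numbers $\lambda_t(y')$ and $\pi_t(b\times\{y'\})$, where $b$ runs over blocks of terminal types. By Step~3 and bounded convergence, its expectation converges as $t\to\infty$. It follows that
\[
\limsup_{t\to\infty}\pi_t(a,y)-\liminf_{t\to\infty}\pi_t(a,y)\le1-\P[E_s].
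\]
Letting $s\to\infty$ completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
We prove the following statement by induction on $|A|$. \emph{If $\nu$ is a fixed point with full support on a system $A$, and $\pi_t$ is a solution on $A\times B$ with first marginal $\nu$ and convergent second marginal, then $\pi_t$ converges.}

This is trivial for $|A|=1$. Otherwise choose a minimal congruence $\theta_0$ on $A$, and let $(X,Y)$ have law $\pi_t$. By (F1) and the induction hypothesis for $A/\theta_0$, the law of $Y':=(X/\theta_0,Y)$ converges. Consider the solution given by the law of $(X,Y')$. Its congruence $\theta$ from Proposition~\ref{P:sens} is contained in $\theta_0$. If $\theta$ is sensitive, that proposition gives convergence. If not, Lemma~\ref{L:alt} gives an additive pair $(\theta',f)$ with $\theta'\subset\theta_0$. Since $\theta'$ is not equality, $\theta'=\theta_0$. Then Proposition~\ref{P:add} applies, with $\phi$ the projection on $A/\theta_0$. This completes the induction.

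The first assertion of the theorem follows by induction on $n$, with $A$ the support of the last marginal and $B=S^{n-1}$. In particular, all moment measures of $\rho_t$ converge. They determine a law on the compact space $\Pc(S)$, so $\rho_t$ converges.
\end{proof}

\begin{lemma}[Rigidity and sensitivity]\label{L:rigid}
A fixed point $\nu$ is rigid if and only if every congruence on its support is sensitive. If some congruence is not sensitive, then the conclusion of Theorem~\ref{T:dich}(a) holds.
\end{lemma}

\begin{proof}
Suppose that all congruences are sensitive. By Proposition~\ref{P:sens} applied to a constant solution, a bivariate fixed point with marginals $\nu$ is determined by its support. So $\nu$ is rigid.

Suppose that $\theta$ is not sensitive, and take $f$ from Lemma~\ref{L:alt}. For $s\in[0,1]$, start the higher-level equation in $(1-s)\nu^\theta+s\ov\nu$. This law has mean $\nu$ and second moment measure $K_\theta+sD$. By \eqref{exp},
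\[
\Phi_m(K_\theta+sD)[f]=K_\theta[f]+sD[f]\qquad(m\geq1).
\]
By Theorem~\ref{T:conv} the solution converges to a fixed point. Since $D[f]>0$, the second moment measures of these fixed points are different for different $s$. They solve the bivariate RDE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dich}]
Part (a) follows from Lemma~\ref{L:rigid}. For (b), Lemmas~\ref{L:rigid} and \ref{L:biv} give $\rho_t^{(2)}\to K_\theta$. So every limit point $\rho'$ of $\rho_t$ has second moment measure $K_\theta$. In particular, $\rho'$-almost every measure is concentrated on a single $\theta$-class.

Let $\rho$ be a limit point, and write $\rho=\check T_s(\rho')$ with $\rho'$ a limit point. Place i.i.d.\ measures $\xi_v$ with law $\rho'$ on $\nS_s$, and sample $X_v$ independently from $\xi_v$. Then $\xi:=\P[X_\ro\in\cdot\mid\Fi_s,(\xi_v)_v]$ has law $\rho$. Each $\xi_v$ determines $X_v/\theta$, so
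\[
\E\Big[\Big(\int f\,\di\xi-\E[f(X_\ro)\mid\Hi_s^\theta]\Big)^2\Big]=K_\theta[f]-\Phi_s(K^0_\theta)[f]\underset{s\to\infty}{\longrightarrow}0 .
\]
The law of $\P[X_\ro\in\cdot\mid\Hi^\theta_s]$ tends to $\nu^\theta$, so $\rho=\nu^\theta$. Applied to constant solutions, this shows that each fixed point with mean $\nu$ is some $\nu^\theta$. The converse was noted above \eqref{Kth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:limit}]
By (F1) and (F2), the law of the first $j$ coordinates is a solution whose support is $R_j$ for $t>0$. Apply Proposition~\ref{P:sens} for $j=1,\dots,n$, with $X$ the $j$-th coordinate and $Y$ the first $j-1$ coordinates. Lemma~\ref{L:rigid} supplies the sensitivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:crit}]
By Lemmas~\ref{L:alt} and \ref{L:rigid}, it suffices to rule out an additive pair $(\theta,f)$ on the support $A$ of a fixed point. Suppose that there is one, and let $C$ be a class on which $f$ is not constant.

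(a) Identifying variables preserves additivity, so $f\circ w$ is additive on $C^k$. Since $w(x,\dots,x)=x$, the operation $w$ maps $C^k$ into $C$. Choose $x,y\in C$ with $|f(y)-f(x)|$ positive and minimal, and put $z:=w(y,x,\dots,x)\in C$. Additivity and the identities for $w$ give $f(y)-f(x)=k\,(f(z)-f(x))$. This contradicts minimality.

(b) Here $C=\{0,1\}$ and $f$ is injective. An additive function that depends on two or more variables takes at least three values, whereas $f\circ g$ takes at most two.
\end{proof}

\section{Systems with two states}\label{S:two}

It remains to make the limit in Theorem~\ref{T:limit} explicit for $S=\{0,1\}$.

\begin{proof}[Proof of Theorem~\ref{T:two}]
Equation \eqref{mean} is now a scalar autonomous equation on $[0,1]$ with unique solutions. So its solutions are monotone and converge. All fixed points are rigid by Proposition~\ref{P:crit}(b), and Theorems~\ref{T:dich} and \ref{T:limit} give convergence.

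(a) If $\rho_0$ is concentrated on $\{\delta_0,\delta_1\}$, then $\rho_0^{(2)}$ is concentrated on the diagonal and $\theta$ is equality. Otherwise $\rho_0^{(2)}$ has full support and $\theta=A^2$.

(b) Ties are preserved because the limit is concentrated on $R=\gen{\supp\mu_0}$. In the RTP of the limit, $X^j_\ro$ has conditional law $\xi^{\nu_j}$ given $\Fi_\infty$. We must show that pairwise untied coordinates are conditionally independent given $\Fi_\infty$. Suppose that $J$ is a minimal family for which this fails, and let $R_J$ be the projection of $R$ on $J$.

Fix $j\in J$, and apply Proposition~\ref{P:sens} with $X=X^j$ and $Y=(X^k)_{k\in J\setminus\{j\}}$. If $\theta$ had only one class, then by \eqref{relind} $X^j_\ro$ would be conditionally independent of $Y_\ro$. By the minimality of $J$, the whole family would then be conditionally independent. So $\nu_j$ has full support and $\theta$ is equality. This means that on $R_J$, each coordinate is a function of the others.

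If $|J|=2$, then $R_J$ is the graph of a bijection of $\{0,1\}$. The two coordinates are then tied, a contradiction.

Let $|J|\ge3$. With positive probability, the conditional law of $(X^j_\ro)_{j\in J}$ is not a product measure, although all its proper marginals are. On this event no coordinate is deterministic, so the proper marginals have full support. Hence $R_J$ is the graph of a function on $\{0,1\}^{|J|-1}$. This function changes value whenever one argument is flipped, because that argument is determined by the other coordinates. Thus $R_J=\{x:\sum_{j\in J}x_j=c\}$ for some $c$, with sums modulo $2$.

Let $g\in\Gi$ have $k$ arguments, let $a,b\in\{0,1\}^k$, and put $\mathbf c=(c,\dots,c)$. Since $R_J$ is closed, we may evaluate $g$ on the $|J|$ vectors $a,\ b,\ a+b+\mathbf c,\ 0,\dots,0$. We find that $g(a)+g(b)+g(a+b+\mathbf c)$ does not depend on $a$ and $b$. Taking $b=0$ shows that $g(a+\mathbf c)+g(a)$ is constant. So $g(a)+g(b)+g(a+b)$ is constant, which means that $g$ is affine. As this holds for all $g\in\Gi$, we have a contradiction.
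\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:cob}]
The map $\mathtt{cob}$ is not affine. Because of $\mathtt{dth}$, every closed set contains the zero vector. So $j$ and $k$ are tied exactly when $\mu_0(x_j=x_k)=1$. The marginals solve $\dot p=\alpha p^2(1-p)-p$. For $\alpha>4$ they converge to $\nu_{\rm low}$, $\nu_{\rm mid}$ or $\nu_{\rm upp}$ according as $p_0$ is below, at or above $z_{\rm mid}$.

Clearly $\xi^{\nu_{\rm low}}=\delta_0$. Since the maps are monotone, $G_t(1,\dots,1)$ decreases to an $\Fi_\infty$-measurable limit $Z$. This limit has law $\nu_{\rm upp}$ and dominates the root of every RTP. Hence $\xi^{\nu_{\rm upp}}=\delta_Z$ and $1_{\{\eta>0\}}\le Z$. By \cite[Lemma~18]{MSS20}, $\P[\eta=0]=z_{\rm mid}$ and $\P[\eta=1]=0$. Comparing means gives $Z=1_{\{\eta>0\}}$ a.s. Theorem~\ref{T:two}(b) now identifies the limit as $\mu_{U,\Pi}$.

Every pair $(U,\Pi)$ arises from some $\mu_0$, so each $\mu_{U,\Pi}$ is a fixed point. These measures are distinct, because coordinates in different blocks disagree with probability $2\E[\eta(1-\eta)]>0$. This gives the count. Symmetry forces all marginals to be equal and, if they equal $\nu_{\rm mid}$, forces $\Pi$ to consist of one block or of singletons.

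For $\alpha=4$, a marginal converges to $\nu_{\rm upp}$, which has mean $\frac12$, if $p_0\ge\frac12$, and to $\delta_0$ otherwise. Again $\xi^{\nu_{\rm upp}}=\delta_Z$. For $\alpha<4$ all marginals converge to $\delta_0$.
\end{proof}

\end{document}
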